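\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of symmetry in space forms]{A short proof of symmetry for overdetermined Hessian quotient problems in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao, Ma and Yang on overdetermined problems for Hessian quotient equations in space forms. The formula for the gradient of the usual $P$-function yields a symmetric tensor which is divergence-free, vanishes on the boundary and has nonpositive trace. Its trace must then vanish, and radial symmetry follows. The proof covers their $k$-Hessian theorem at the same time, and it needs neither star-shapedness of the domain nor an upper bound on the Dirichlet value.
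\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n(K),g)$ be the simply connected space form of curvature $K$, and let $\Omega\subset M^n(K)$ be a bounded connected open set with $C^2$ boundary and outer unit normal $\nu$. When $K>0$, we assume that $\Omega$ is contained in an open hemisphere. Given integers $0\le l<k\le n$ and constants $c_1\in\mathbb R$, $c_2>0$, we study the problem
\begin{equation}\label{Eq:problem}
\left\{
\begin{aligned}
&\frac{\sigma_k(\nabla^2u+Kug)}{\sigma_l(\nabla^2u+Kug)}=\frac{\binom nk}{\binom nl} &&\text{in }\Omega,\\
&u=Kc_1,\quad u_\nu=c_2 &&\text{on }\partial\Omega,\\
&Ku\ge 0 &&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
Here $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues, and it is part of the equation that the denominator does not vanish.

For the Laplacian in $\mathbb R^n$, Serrin \cite{Serrin} showed by moving planes that $\Omega$ is a ball. Weinberger \cite{Weinberger} obtained this from a maximum principle for a $P$-function and a Rellich--Poho\v{z}aev identity. Qiu and Xia \cite{QX} and Ciraolo and Vezzoni \cite{CV} gave $P$-function proofs in space forms. For zero Dirichlet data, the $k$-Hessian equation was treated in $\mathbb R^n$ by Brandolini, Nitsch, Salani and Trombetti \cite{BNST} (see also \cite{GMPP}) and in $\mathbb H^n$ by Gao, Jia and Yan \cite{GJY}. Gao, Jia and Zhang \cite{GJZ} treated Hessian quotients in both spaces.

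Gao, Ma and Yang \cite[Theorem 1.1]{GMY} proved radial symmetry for \eqref{Eq:problem} when $\Omega$ is star-shaped, by comparing two auxiliary functions at the boundary through the Hopf lemma. A separate argument, based on a Rellich--Poho\v{z}aev identity, gave them the case $l=0$ without star-shapedness, provided that $K^2c_1\le1$ or $k=1$ \cite[Theorem 1.4]{GMY}. They also announced that $K^2c_1\le 1$ can replace star-shapedness for every $l$. Cheng and Han \cite{CH} recently proved this, and extended both arguments to sum Hessian operators.

We prove the following statement, which contains both theorems of \cite{GMY}.

\begin{theorem}\label{Th:main}
Let $0\le l<k\le n$, and let $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ solve \eqref{Eq:problem}. Then $\Omega$ is a geodesic ball and $u$ is radially symmetric about its center.
\end{theorem}

The proof rests on one first-order identity. Put $b=\nabla^2u+Kug$ and $P=|\nabla u|^2+Ku^2-2u$. Let $A$ be the coefficient tensor of the linearized equation in divergence form, and let $S=A(g-b)$. Both $A$ and $S$ are divergence-free, and
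\[
A\nabla P+2S\nabla u=0.
\]
We read this identity in two ways. Its divergence shows that $P$ is a subsolution, so that $P$ is at most its boundary value $P_0$. The identity itself says that
\[
W=(P-P_0)A+2(u-Kc_1)S
\]
is divergence-free. Since $W$ vanishes on $\partial\Omega$, a weighted integral of $\tr W$ is zero. Both terms of $W$ have nonpositive trace, and $b=g$ follows. There is no second auxiliary function and no boundary term to evaluate. We also do without the Hopf boundary lemma, the curvatures of $\partial\Omega$ and the equality cases of the Newton--MacLaurin inequalities.

\begin{remark}
Much of what we use is known. The function $P$ goes back to \cite{Weinberger}. Its maximum principle in the present setting, the inequalities behind it, the substitution $w$ in Lemma \ref{Th:sign} and the final ODE argument appear in \cite{GMY}; see also \cite{PS,GJY,GJZ}. The integral identity \eqref{Eq:integral} is the Rellich--Poho\v{z}aev identity of \cite[Section 5]{CH}, where the tensor $A$ is also used, and special cases of it are in \cite{GJZ,GMY}. Those papers reach it by repeated integration by parts and then convert the boundary terms into volume integrals. Pairing a divergence-free tensor with a conformal vector field is a standard source of such identities \cite{Schoen,GO}. What we add is the tensor $W$, which replaces that computation by the product rule, and the observation that $K^2c_1\le1$ holds for every solution. Together they reduce the separate arguments above to a single one.
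\end{remark}

Section \ref{Sec:prelim} collects standard facts. In Section \ref{Sec:convex} we show that $u$ is admissible and lies below its boundary value. Section \ref{Sec:P} treats $P$ and $W$, and Section \ref{Sec:proof} completes the proof.

\section{Notation and preliminaries}\label{Sec:prelim}

We identify symmetric $2$-tensors with endomorphisms, so that $g$ is the identity. Indices refer to a local orthonormal frame, and repeated indices are summed.

\subsection{Space forms}
Let $f$ solve $f''+Kf=0$ with $f(0)=0$ and $f'(0)=1$. Let $r$ be the distance from a fixed point, which we take to be the center of the hemisphere when $K>0$. The functions $\Phi=\int_0^rf(s)\,\mathrm ds$ and $V=f'(r)$ are smooth and satisfy
\begin{equation}\label{Eq:V}
\nabla^2\Phi=Vg,\qquad \nabla^2V=-KVg,\qquad V>0\ \text{ in }\Omega.
\end{equation}
We shall apply the divergence theorem to vector fields of class $C^1(\Omega)\cap C^0(\overline\Omega)$ with bounded divergence. This is justified by exhausting $\Omega$ with inner parallel domains.

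\subsection{Elementary symmetric functions}
For a symmetric $n\times n$ matrix $b$ and $0\le j\le n$, set
\[
H_j=\binom nj^{-1}\sigma_j(b),\qquad T_j=\Big(\frac{\partial H_j}{\partial b_{pq}}\Big).
\]
Thus $H_0=1$ and $T_0=0$. We also put $H_{-1}=H_{n+1}=0$ and $T_{n+1}=0$. The normalized Newton tensors $T_j$ are symmetric and commute with $b$. Diagonalizing $b$ gives the familiar formulas (see \cite{Reilly})
\begin{equation}\label{Eq:Newton}
\tr T_j=jH_{j-1},\qquad \tr(T_jb)=jH_j,\qquad T_jb=H_jg-\frac{n-j}{j+1}\,T_{j+1}.
\end{equation}
Let $\Gamma_k=\{b: H_1>0,\dots,H_k>0\}$ be the G{\aa}rding cone. We need Newton's inequality \cite[\S 2.22 and \S 4.3]{HLP}, its consequence due to MacLaurin, and the ellipticity of Hessian quotients \cite[Theorem 15.18]{Lieberman}.

\begin{proposition}\label{Th:classical}
Let $b\in\Gamma_k$ and $0\le l<k\le n$. Then
\begin{itemize}
\item[(i)] $H_{j-1}H_{j+1}\le H_j^2$ for $1\le j\le n-1$;
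\item[(ii)] $H_j\ge H_k^{j/k}$ for $1\le j\le k$;
\item[(iii)] the matrix $\big(\partial(H_k/H_l)/\partial b_{pq}\big)$ is positive definite.
\end{itemize}
\end{proposition}

\subsection{Hessian operators}
From now on $u$ is as in Theorem \ref{Th:main}, and
\[
b=\nabla^2u+Kug,\qquad a=Kc_1.
\]
The equation in \eqref{Eq:problem} reads $H_k=H_l\ne0$. The Ricci identity
\[
u_{pqm}-u_{pmq}=K(u_q\delta_{pm}-u_m\delta_{pq})
\]
says that $\nabla_mb_{pq}$ is symmetric in all three indices. As is well known \cite{Reilly}, this implies
\begin{equation}\label{Eq:divT}
\Div T_j=0\qquad\text{for all }j.
\end{equation}
Indeed, $T_0=0$. If $\Div T_j=0$ and $j<n$, then $\nabla_p(T_j^{pq}b_{qm})=T_j^{pq}\nabla_mb_{pq}=\nabla_mH_j$, so the last formula in \eqref{Eq:Newton} gives $\Div T_{j+1}=0$.

\section{$k$-convexity and an upper bound for $u$}\label{Sec:convex}

Since $u=a$ and $u_\nu>0$ on $\partial\Omega$, we have $u<a$ at all points of $\Omega$ near $\partial\Omega$. In particular, $u$ attains its minimum at some $x_0\in\Omega$.

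\begin{lemma}\label{Th:cone}
We have $b\in\Gamma_k$ throughout $\Omega$.
\end{lemma}

\begin{proof}
At $x_0$ we have $b\ge Kug\ge0$ and $H_k\neq0$. Hence $b(x_0)$ has at least $k$ positive eigenvalues and lies in $\Gamma_k$. By Proposition \ref{Th:classical}(ii), the open set $\Gamma_k$ is relatively closed in $\{H_k\neq0\}$. The claim follows because $\Omega$ is connected.
\end{proof}

We now introduce the two symmetric tensors
\[
A=T_k-T_l,\qquad S=A(g-b).
\]
They are $C^1$ in $\Omega$ and continuous on $\overline\Omega$.

\begin{lemma}\label{Th:AS}
In $\Omega$, the tensor $A$ is positive definite, $\Div A=\Div S=0$, and
\begin{equation}\label{Eq:traces}
\tr S\ge0,\qquad \tr(Sb)\le0,\qquad H_1\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Since $H_k=H_l$, we have $A=H_l\,\partial(H_k/H_l)/\partial b$, which is positive definite by Lemma \ref{Th:cone} and Proposition \ref{Th:classical}(iii). Again because $H_k=H_l$, the last formula in \eqref{Eq:Newton} gives
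\[
Ab=\frac{n-l}{l+1}\,T_{l+1}-\frac{n-k}{k+1}\,T_{k+1}.
\]
Thus $A$ and $S$ are linear combinations of Newton tensors with constant coefficients, so they are divergence-free by \eqref{Eq:divT}. Their traces are read off from \eqref{Eq:Newton}:
\begin{align*}
\tr S&=k(H_{k-1}-H_k)+l(H_l-H_{l-1}),\\
\tr(Sb)&=(n-k)(H_{k+1}-H_k)+(n-l)(H_l-H_{l+1}).
\end{align*}
By Proposition \ref{Th:classical}(i), the ratios $q_j=H_j/H_{j-1}$, $1\le j\le k+1$, are nonincreasing. The positive numbers $q_{l+1},\dots,q_k$ have product $1$. Hence
\[
q_1\ge\dots\ge q_{l+1}\ge1\ge q_k\ge q_{k+1},
\]
and \eqref{Eq:traces} follows.
\end{proof}

\begin{lemma}\label{Th:sign}
We have $Ka\le1$, and $u<a$ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{Eq:V} and Lemma \ref{Th:AS},
\[
\Div\Big(A\big(V\nabla u-(u-a)\nabla V\big)\Big)=V\big(\tr(Ab)-Ka\tr A\big)\le(1-Ka)V\tr A.
\]
The outward flux of this vector field is $c_2\int_{\partial\Omega}V\,g(A\nu,\nu)\ge0$. Hence $Ka\le1$, and so $w=(u-a)/V$ satisfies
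\[
V\Delta w+2g(\nabla V,\nabla w)=\Delta u+nK(u-a)=n(H_1-Ka)\ge0\quad\text{in }\Omega.
\]
Since $w<0$ near $\partial\Omega$, the strong maximum principle \cite[Theorem 3.5]{GT} gives $w<0$ in $\Omega$.
\end{proof}

\section{$P$-function and the tensor $W$}\label{Sec:P}

The function $P=|\nabla u|^2+Ku^2-2u$ has the constant value $P_0=c_2^2+Ka^2-2a$ on $\partial\Omega$. Its gradient is $\nabla P=2(b-g)\nabla u$. Applying $A$, we obtain
\begin{equation}\label{Eq:key}
A\nabla P+2S\nabla u=0.
\end{equation}

\begin{lemma}\label{Th:P}
In $\Omega$ we have
\begin{equation}\label{Eq:LP}
\tfrac12\tr(A\nabla^2P)=Ku\tr S-\tr(Sb)\ge0,
\end{equation}
and therefore $P\le P_0$.
\end{lemma}

\begin{proof}
Take the divergence of \eqref{Eq:key}, using $\Div A=\Div S=0$ and $\nabla^2u=b-Kug$. This gives the equality in \eqref{Eq:LP}. The inequality comes from \eqref{Eq:traces} and $Ku\ge0$. Since $A$ is positive definite, the weak maximum principle \cite[Theorem 3.1]{GT} yields $P\le P_0$.
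\end{proof}

\begin{lemma}\label{Th:W}
The tensor $W=(P-P_0)A+2(u-a)S$ is divergence-free and vanishes on $\partial\Omega$. Consequently,
\begin{equation}\label{Eq:integral}
\int_\Omega V\big((P-P_0)\tr A+2(u-a)\tr S\big)\,\mathrm d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $P=P_0$ and $u=a$, so $W=0$ there. By the product rule and \eqref{Eq:key},
\[
\Div W=A\nabla P+2S\nabla u=0.
\]
Hence $\Div(W\nabla\Phi)=V\tr W$ by \eqref{Eq:V}, and the divergence theorem gives \eqref{Eq:integral}.
\end{proof}

\section{Proof of Theorem \ref{Th:main}}\label{Sec:proof}

By Lemmas \ref{Th:AS}, \ref{Th:sign} and \ref{Th:P}, both terms of the integrand in \eqref{Eq:integral} are nonpositive, so both vanish identically. Since $V>0$, $\tr A>0$ and $u<a$ in $\Omega$, we get $P\equiv P_0$ and $\tr S\equiv0$. Then \eqref{Eq:LP} gives $\tr(Sb)\equiv0$, and hence
\[
\tr\big(A(g-b)^2\big)=\tr S-\tr(Sb)=0.
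\]
As $A$ is positive definite, we conclude that $\nabla^2u+Kug=g$ in $\Omega$.

Let $B$ be the open geodesic ball of radius $R=\operatorname{dist}(x_0,\partial\Omega)$ about the minimum point $x_0$. Along every unit speed geodesic $\gamma$ starting at $x_0$, the function $y=u\circ\gamma$ solves
\[
y''+Ky=1\ \text{ on }[0,R),\qquad y(0)=u(x_0),\qquad y'(0)=0.
\]
By uniqueness for this initial value problem, $u$ is radial on $\overline B$. The sphere $\partial B$ contains a point of $\partial\Omega$, so $u=a$ on all of $\partial B$. By Lemma \ref{Th:sign}, $\partial B$ does not meet $\Omega$. Thus $B$ is both open and closed in the connected set $\Omega$, and $\Omega=B$. \qed

\end{document}
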